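\documentclass{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cW{{\mathcal W}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\sH{{\mathscr H}}
\newcommand\sD{{\mathscr D}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\wv{\langle v\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
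\numberwithin{equation}{section}

\begin{document}

\title[The Landau equation on Riemannian manifolds]{Global solutions and stability of Maxwellians for the Landau equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau equation for particles moving along the geodesics of a three-dimensional Riemannian manifold, for all potentials from hard to Coulomb. On every complete manifold of bounded geometry, we prove that small perturbations of a Maxwellian equilibrium generate unique global solutions, which converge weakly to an equilibrium. The Maxwellian may rotate along any bounded Killing field, the perturbation needs only polynomial decay in velocity, and the smallness threshold depends on the manifold only through local geometric bounds. On closed manifolds the convergence is strong, with an exponential rate for hard and Maxwellian potentials and an algebraic rate for soft ones. Such rates also hold for large solutions that remain bounded.
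\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
This paper is concerned with the Cauchy problem and the long-time behaviour of the \emph{Landau equation in curved geometry}. Let $M$ be a connected, complete Riemannian manifold of dimension three, without boundary. We assume that $M$ has \emph{bounded geometry}: its injectivity radius is positive, and the curvature tensor $\mathrm{Rm}$ is bounded together with each of its covariant derivatives. Closed manifolds, their coverings and homogeneous spaces all belong to this class. If $M$ is not compact, it has infinite volume.

The unknown is a density $F(t,x,v)\ge0$ on the tangent bundle $TM$, with respect to the Liouville measure $dx\,dv$. It solves
\begin{equation}\label{eq:landau}
\partial_tF+XF=Q(F,F),\qquad F_{|t=0}=F_0,
\end{equation}
where $X=v^i\partial_{x^i}-\Gamma^i_{jl}v^jv^l\partial_{v^i}$ generates the geodesic flow. Repeated indices are summed. The collision operator acts in each Euclidean space $T_xM$ by
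\[
Q(g,h)=\Div_v\big\{(a*g)\nabla_vh-(b*g)h\big\}=(a*g):\nabla_v^2h-(c*g)h,
\]
with
\[
a(z)=|z|^{\gamma}\big(|z|^2\,\mathrm{Id}-z\otimes z\big),\qquad b(z)=\Div a(z)=-2|z|^\gamma z,\qquad c=\Div b .
\]
We treat the whole range $\gamma\in[-3,1]$. One has $c=-2(\gamma+3)|z|^\gamma$ if $\gamma>-3$, and $c=-8\pi\delta_0$ in the Coulomb case $\gamma=-3$.

Write $\Def\xi$ for the symmetric part of the covariant derivative of a vector field $\xi$. Killing fields are the solutions of $\Def\xi=0$. The elements of
\[
\cK:=\big\{\alpha+\xi(x)\cdot v+\beta|v|^2\ :\ \alpha,\beta\in\R,\ \xi\text{ a bounded Killing field}\big\}
\]
are collision invariants, and they are constant along the geodesic flow. We call \emph{equilibrium} any function $\mu=e^\psi$ with $\psi\in\cK$ and $\beta<0$. It is a stationary solution of \eqref{eq:landau}. In each fibre it is a Maxwellian, with constant temperature, bounded mean velocity $u=-\xi/(2\beta)$, and a density $\rho(x)$ bounded above and below. We never assume that $u$ is small.

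Fix an equilibrium $\mu$ and put $F=\mu+f$. Then \eqref{eq:landau} becomes
\begin{equation}\label{eq:f}
\partial_tf=\Lambda f+Q(f,f),\qquad \Lambda:=\cL-X,\qquad \cL f:=Q(\mu,f)+Q(f,\mu),
\end{equation}
with datum $f_0=F_0-\mu$. Let $\cK_2$ be the set of elements of $\cK$ whose coefficients lie in $L^2(M)$. Thus $\cK_2=\cK$ if $M$ is closed, and otherwise $\cK_2$ consists of the functions $\xi\cdot v\in\cK$ with $\xi\in L^2(M)$. The conservation laws read
\begin{equation}\label{eq:laws}
\int_{TM}f(t)\,\psi=\int_{TM}f_0\,\psi\qquad\text{for all }\psi\in\cK_2 .
\end{equation}
The relative entropy and its dissipation are
\[
\sH(F):=\int_{TM}\Big(F\log\frac F\mu-F+\mu\Big),\qquad
\sD(F):=\frac12\int_M\iint|v-v_*|^\gamma\,\frac{|W(F)|^2}{FF_*}\,dv\,dv_*\,dx,
\]
where $F_*=F(x,v_*)$, $W(F):=(v-v_*)\wedge\big(F_*\nabla_vF-F(\nabla_vF)_*\big)$ and $0/0:=0$.

\subsection{Notations}
We set $\wv=(1+|v|^2)^{1/2}$, and $|p|_v^2:=|p|^2+|v\wedge p|^2$ for a vector $p$. For functions of $v$ we define
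\[
\la h,\varphi\ra_\ell:=\int h\,\varphi\,\wv^{2\ell}dv,\qquad |h|_\ell^2:=\la h,h\ra_\ell,\qquad
|h|_{*,\ell}^2:=\int\wv^{2\ell+\gamma}\big(h^2+|\nabla_vh|_v^2\big)dv,
\]
and $|S|_{-*,\ell}:=\sup\{\la S,\varphi\ra_\ell:\ |\varphi|_{*,\ell}\le1\}$. Note that $|S|_{-*,\ell}\le|S|_{\ell+2}$.

The symbol $\nabla$ denotes the horizontal covariant derivative, that is, the derivative in $x$ when $v$ moves by parallel transport. For $n\in\{0,2\}$ we put
\[
\|h\|_{\cX^n_\ell}^2:=\sum_{j=0}^n\int_M|\nabla^jh|_{\ell-4j}^2\,dx .
\]
The spaces $\cY^n_\ell$ and $\cZ^n_\ell$ are defined in the same way, with $|\cdot|_{*,\ell-4j}$ and $|\cdot|_{-*,\ell-4j}$ respectively. For a time interval $I$ we set
\[
\|h\|_{\cW^n_\ell(I)}:=\|h\|_{L^\infty(I;\cX^n_\ell)}+\|h\|_{L^2(I;\cY^n_\ell)} .
\]
\emph{The upper index is omitted when $n=2$.} Equations are understood in the sense of distributions, and solutions are identified with their weakly continuous representatives in time. A \emph{global solution of order $k$} is a solution with $f\in\cW_k([0,T])$ for every $T>0$.

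Decay rates are written
\[
\Theta_s(t):=(1+t)^{-s/|\gamma|}\quad\text{if }\gamma<0,\qquad \Theta_s(t):=e^{-\lambda t}\quad\text{if }\gamma\ge0,
\]
where $\lambda>0$ may change from one statement to another. We fix a radial function $\chi\in C_c^\infty(\{|v|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball, and we put $\chi_r=\chi(\cdot/r)$ and $\chi_\infty=1$. Finally, $A\lesssim B$ means $A\le CB$ with $C$ depending only on fixed parameters.

\subsection{Main results}
\subsubsection{Cauchy theory and convergence to equilibrium}
The first result makes no assumption on the large-scale geometry of $M$, nor on the sign of its curvature.

\begin{thm}\label{thm:main}
Let $M$ have bounded geometry, let $\gamma\in[-3,1]$ and $k\ge16$, and let $\mu$ be an equilibrium. There are $\eps_0,C>0$ such that, if
\[
F_0=\mu+f_0\ge0\qquad\text{and}\qquad\|f_0\|_{\cX_k}+\sH(F_0)^{1/2}\le\eps_0,
\]
then the following holds.
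\begin{enumerate}
\item[(i)] Equation \eqref{eq:landau} has a unique global solution $F=\mu+f$ of order $k$. It is nonnegative, and for all $t\ge0$
\begin{equation}\label{eq:H}
\sH(F(t))+\int_0^t\sD(F(s))\,ds\le\sH(F_0),
\end{equation}
\[
\|f\|_{\cW_k([t,t+1])}\le C\big(\|f_0\|_{\cX_k}+\sH(F_0)^{1/2}\big).
\]
\item[(ii)] There is a unique equilibrium $\mu_\infty$ such that $\log(\mu_\infty/\mu)\in\cK_2$ and $\int(F_0-\mu_\infty)\psi=0$ for all $\psi\in\cK_2$. As $t\to\infty$, $F(t)-\mu_\infty$ tends to $0$ weakly in $\cX_k$. In particular the densities of mass, momentum and energy converge locally uniformly on $M$.
\end{enumerate}
The constants $\eps_0$ and $C$ depend only on $\gamma$, $k$, the parameters $\alpha,\beta,\sup|\xi|$ of $\mu$, a lower bound for the injectivity radius, and an upper bound for $|\mathrm{Rm}|+|\nabla\mathrm{Rm}|$.
\end{thm}

On a closed manifold the entropy condition is superfluous, and there is a rate.

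\begin{thm}\label{thm:closed}
Let $M$ be closed, let $\gamma\in[-3,1]$ and $16\le\ell\le k$, and let $\mu$ be an equilibrium. There are $\eps_1,C,\lambda>0$ with the following property. If $F_0=\mu+f_0\ge0$, $\|f_0\|_{\cX_k}\le\eps_1$ and $\int f_0\psi=0$ for all $\psi\in\cK$, then Theorem~\ref{thm:main} applies and
\[
\forall\,t\ge0,\qquad\|f(t)\|_{\cX_\ell}\le C\,\Theta_{k-\ell}(t)\,\|f_0\|_{\cX_k}.
\]
\end{thm}

Since this covers every equilibrium and only requires polynomial weights, it has a consequence for large solutions. No lower bound on the density is assumed.

\begin{cor}\label{cor:large}
Let $M$ be closed, $\gamma\in[-3,1]$ and $16\le\ell\le m<k$. Let $F\ge0$ be a nonzero solution of \eqref{eq:landau} with $\sup_{t\ge0}\|F\|_{\cW_k([t,t+1])}<\infty$. Then there are an equilibrium $\mu_\infty$ and constants $C,\lambda>0$, depending on $F$, such that $\|F(t)-\mu_\infty\|_{\cX_\ell}\le C\,\Theta_{m-\ell}(t)$.
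\end{cor}

\begin{rem}\label{rem:main}
(1) The entropy condition is compatible with polynomial tails. The integrand of $\sH(F)$ is at most $f^2/\mu\le|f|$ where $F\le2\mu$. Elsewhere it is at most $F^2+F|\log\mu|$, and $F\le2f$. Hence
\begin{equation}\label{eq:Hbound}
\sH(F)\lesssim\|f\|_{L^2(TM)}^2+\|\wv^2f\|_{L^1(TM)} .
\end{equation}

(2) One can have $\mu_\infty\ne\mu$ in infinite volume. Let $y_1,y_2$ be linear coordinates along the eigenlines of a hyperbolic automorphism of $\T^2$. Equip $\R\times\T^2$ with the metric $dz^2+e^{2p(z)}dy_1^2+e^{-2p(z)}dy_2^2$, where $p$ is smooth and $p(z)=|z|$ for $|z|\ge1$. Each end is isometric to an end of a covering of a closed manifold, so the geometry is bounded. The Killing field $\partial_{y_2}$ is square integrable.

(3) We do not try to optimize the exponent $16$, and we claim no rate when $M$ is not compact.
\end{rem}

We now compare these statements with the literature. On the flat torus, global solutions near a Maxwellian were constructed by Guo \cite{Guo} in Sobolev spaces with Gaussian weight. Spaces with weaker weights and no velocity derivatives were reached by Carrapatoso, Tristani and Wu \cite{CTW} for $\gamma\ge-2$, and by Carrapatoso and Mischler \cite{CM} for $\gamma<-2$. The rates in Theorem~\ref{thm:closed} have the same form as in these two papers, which allow smaller values of $k$. Cao, He and Ji \cite{CHJ} treat a harmonic potential in $\R^3$. Convergence of large solutions under a priori bounds goes back to Desvillettes and Villani \cite{DV}. Its combination with a perturbative theory, as in Corollary~\ref{cor:large}, appears in \cite{GMM,CM}.

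On curved manifolds most of the theory is linear. The kinetic Fokker--Planck equation is studied by Bismut and Lebeau \cite{BL}, and the linear Boltzmann equation by Han-Kwan and L\'eautaud \cite{HL}. Villani's recent memoir \cite{Vil} establishes regularization and exponential equilibration for the linear kinetic Fokker--Planck equation on compact manifolds. It names the nonlinear diffusive and collisional models among the directions left open, and the Landau equation is the basic example of these. For other collision operators we mention the work of Strain, Taylor and Velozo Ruiz \cite{STV} on the massless Boltzmann equation in FLRW spacetimes, and the preprint \cite{dS}, which states decay estimates for the non-cutoff Boltzmann equation on manifolds. To our knowledge, no global well-posedness result for \eqref{eq:landau} was available on a non-flat manifold, even on the round sphere.

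\smallskip
The flat arguments meet two obstacles. First, spatial derivatives do not commute with $X$. In negative curvature, free transport can amplify them by a factor $e^{c|v|t}$, while Coulomb collisions become weaker as $|v|$ grows. However, the commutator only involves the angular derivative $v\wedge\nabla_v$, which the collision operator controls at the preceding order. It can therefore be absorbed at the price of four powers of $\wv$ per derivative. Weights that decrease with the number of $x$-derivatives were used in \cite{CTW} to handle the nonlinear term, and here they serve both purposes.

Second, on a general manifold we have no Fourier transform, no Poincar\'e or Korn inequality, and no decay rate for the linearized flow. We avoid the need for such a rate. The whole quasilinear term is kept inside a dissipative evolution, and an averaging estimate bounds the remaining source by the $L^2_xL^1_v$ norm of $f$. The relative entropy controls this norm, whatever the volume of $M$. The use of entropy to control a low norm follows an idea of Guo \cite{Guo2} for the cutoff Boltzmann equation.

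\subsubsection{The linearized equation}
The rates on closed manifolds rest on a linear result. Let $E:=L^2(TM;\mu^{-1}dx\,dv)$, and let $\Pi$ be the orthogonal projection of $E$ onto the finite-dimensional space $\mu\cK$.

\begin{thm}\label{thm:linear}
Let $M$ be closed and let $\mu$ be an equilibrium. The equation $\partial_th=\Lambda h$ defines a contraction semigroup $S_\Lambda$ on $E$, which commutes with $\Pi$. There is $\lambda>0$ such that, for every $s>0$,
\[
\|S_\Lambda(t)h-\Pi h\|_E\lesssim
\begin{cases}
e^{-\lambda t}\|h\|_E&\text{if }\gamma\in[-2,1],\\
(1+t)^{-s}\|\wv^sh\|_E&\text{if }\gamma\in[-3,-2).
\end{cases}
\]
\end{thm}

The starting point is the following known coercivity estimate (Degond and Lemou \cite{DL}, Guo \cite{Guo}, Mouhot and Strain \cite{MS}). Let $\pi$ be the orthogonal projection of $L^2_v(\mu^{-1}dv)$ onto $\mu\,\mathrm{Span}\{1,v,|v|^2\}$. Then, for $\gamma\in[-3,1]$,
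\begin{equation}\label{eq:gap}
-\int(\cL h)\,h\,\mu^{-1}dv\gtrsim\int\wv^{\gamma+2}\,|h-\pi h|^2\,\mu^{-1}dv .
\end{equation}
It is stated in these papers for the centred Maxwellian. By translation and scaling it holds for $\mu(x,\cdot)$, uniformly in $x$. We complete it by a micro--macro argument in the spirit of \cite{Guo,Duan,CDHMMS}. The passage from $E$ to polynomial weights uses a decomposition of the type introduced by Caflisch \cite{Caf} and developed by Gualdani, Mischler and Mouhot \cite{GMM}.

\smallskip
Section~\ref{sec:lin} contains the linear estimates and the proof of Theorem~\ref{thm:linear}. Section~\ref{sec:NL} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:closed} and of Corollary~\ref{cor:large}.

\section{The linearized equation}\label{sec:lin}

From now on $\gamma$, $k\ge16$ and $\mu$ are fixed. In approximation arguments we replace $X$ by
\[
X_L:=\chi_L(v)X,\qquad 1\le L\le\infty .
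\]
This field is divergence free, and it annihilates $\mu$ and all functions of $|v|$.

\subsection{Functional spaces}
Let $P$ be the bundle of orthonormal frames $\mathsf e:\R^3\to T_xM$. We identify a function $h$ on $TM$ with its lift $(\mathsf e,v)\mapsto h(x,\mathsf ev)$ to $P\times\R^3$, and a tensor with its components in the frame. The natural measure on $P$ is normalized so that integrals are preserved.

Let $H_1,H_2,H_3$ be the standard horizontal fields on $P$ (see \cite[Chapter III]{KN}). They are complete and divergence free, and
\[
X=v_iH_i,\qquad\nabla h=(H_ih)_i,\qquad\nabla^2h=(H_iH_jh)_{i,j}.
\]
The $H_i$ commute with every operation in $v$. In particular $H_iQ(g,h)=Q(H_ig,h)+Q(g,H_ih)$.

Radial cut-offs and radial mollifiers in $v$ preserve lifts and commute with $\nabla$. After applying them one can truncate and mollify in $x$. Thus $C_c^\infty(TM)$ is dense in $\cX^n_\ell$, $\cY^n_\ell$ and $\cZ^n_\ell$.

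A Killing field satisfies $|\nabla^2\xi|\lesssim|\mathrm{Rm}|\,|\xi|$. If $\xi$ is bounded, interpolation along geodesics shows that $\nabla\xi$ is bounded too. Hence $|\nabla_v^i\nabla^j\mu|\lesssim\wv^{i+j}\mu$ for $i,j\le2$.

\begin{lem}\label{lem:comm}
For a function $h$ on $TM$,
\[
|[\nabla,X]h|\lesssim\wv\,|\nabla_vh|_v,\qquad
|\nabla[\nabla,X]h|+|[\nabla^2,X]h|\lesssim\wv\sum_{i=0}^1\big(|\nabla_v\nabla^ih|_v+|\nabla^ih|\big).
\]
The same bounds hold for $X_L$, uniformly in $L$.
\end{lem}

\begin{proof}
The field $[H_i,H_j]$ is vertical, and its coefficients are the components $R_{ijlm}$ of $\mathrm{Rm}$. On a lift, rotating the frame amounts to rotating $v$ and the tensor indices. With a suitable sign convention, this gives
\[
[H_i,X]h=v_j[H_i,H_j]h=R_{ijlm}\,v_j\,v_l\,\partial_{v_m}h .
\]
Since $R_{ijlm}$ is antisymmetric in $(l,m)$, the right-hand side is bounded by $C|v|\,|v\wedge\nabla_vh|$. Applying $H_p$ to this identity gives the bound on $\nabla[\nabla,X]h$. Finally,
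\[
[H_pH_i,X]h=H_p[H_i,X]h+v_j[H_p,H_j]H_ih,
\]
and $|[H_p,H_j]H_ih|\lesssim|v\wedge\nabla_v\nabla h|+|\nabla h|$. The factor $\chi_L$ commutes with $\nabla$.
\end{proof}

\begin{lem}\label{lem:sob}
For $\ell\ge15$,
\begin{gather*}
\big\||g|_7\big\|_{L^\infty_x}+\big\||\nabla g|_7\big\|_{L^4_x}+\big\||\nabla^2g|_7\big\|_{L^2_x}\lesssim\|g\|_{\cX_{15}},\\
\big\||h|_{*,\ell-3}\big\|_{L^4_x}+\big\||\nabla h|_{*,\ell-7}\big\|_{L^4_x}+\big\||h|_{*,\ell-7}\big\|_{L^\infty_x}\lesssim\|h\|_{\cY_\ell}.
\end{gather*}
\end{lem}

\begin{proof}
The embeddings $H^1(M)\subset L^6(M)$ and $W^{1,4}(M)\subset L^\infty(M)$ hold with constants controlled by the injectivity radius and $\sup|\mathrm{Rm}|$ (see \cite{Heb}). They apply to our rotation invariant fibre norms because of Kato's inequalities $|\nabla|h|_m|\le|\nabla h|_m$ and $|\nabla|h|_{*,m}|\le|\nabla h|_{*,m}$. This gives the first line.

By H\"older's inequality in $v$ and then in $x$,
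\[
\big\||\varphi|_{*,m+1}\big\|_{L^4_x}\le\big\||\varphi|_{*,m+4}\big\|_{L^2_x}^{1/4}\,\big\||\varphi|_{*,m}\big\|_{L^6_x}^{3/4}.
\]
The choices $(\varphi,m)=(h,\ell-4)$ and $(\nabla h,\ell-8)$ bound the two $L^4_x$ norms in the second line. These two norms control the $L^\infty_x$ norm.
\end{proof}

The next lemma justifies our energy computations. It holds for all functions on $I\times P\times\R^3$, whether or not they are lifts.

\begin{lem}\label{lem:chain}
Let $I$ be a compact interval and $D=\partial_t+X_L$.
\begin{enumerate}
\item[(i)] Assume that $\varphi,\nabla_v\varphi,G,G_0\in L^2_{\rm loc}$ and that $D\varphi=\Div_vG+G_0$. If $\Phi\in C^2$ and $\Phi''$ is bounded, then
\[
D\Phi(\varphi)=\Div_v\big(\Phi'(\varphi)G\big)-\Phi''(\varphi)\nabla_v\varphi\cdot G+\Phi'(\varphi)G_0 .
\]
\item[(ii)] If $\varphi\in\cW^0_{\ell+1}(I)$ and $D\varphi\in L^2(I;\cZ^0_\ell)$, then $\varphi\in C(I;\cX^0_\ell)$ and $\frac12\frac d{dt}\|\varphi\|_{\cX^0_\ell}^2=\int_P\la D\varphi,\varphi\ra_\ell$.
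\end{enumerate}
\end{lem}

\begin{proof}
Localize, and mollify in a chart of $P$ without touching $t$ and $v$. The mollifier commutes with $\partial_t$ and $\nabla_v$. By Friedrichs' lemma, its commutator with $X_L$ tends to zero strongly in $L^2$. The mollified function lies in $L^2H^1_v$ and its time derivative lies in $L^2H^{-1}_v$, so the usual parabolic chain rule applies to it. Passing to the limit gives (i), and gives (ii) for compactly supported $\varphi$.

In general, multiply $\varphi$ by $\chi_r(v)\zeta_r(x)$, where $\zeta_r$ is compactly supported, $\zeta_r\uparrow1$ and $|\nabla\zeta_r|\lesssim1/r$. The resulting error in the energy identity is at most $Cr^{-1}\|\varphi\|_{\cX^0_{\ell+1}}^2$, and we let $r\to\infty$.
\end{proof}

\subsection{Preliminaries}
The estimates in (i) below are variants of those in \cite{CTW,CM}. We give a proof that covers all $\gamma$ at once.

\begin{lem}\label{lem:Q}
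\begin{enumerate}
\item[(i)] For functions of $v$ and $\ell\ge0$,
\[
|\la Q(g,h),\varphi\ra_\ell|\lesssim|g|_7\,|h|_{*,\ell+1}\,|\varphi|_{*,\ell},\qquad
|\la Q(g,h),h\ra_\ell|\lesssim|g|_7\,|h|_{*,\ell}^2 .
\]
\item[(ii)] For functions on $TM$, $\ell\ge15$ and $j\in\{1,2\}$,
\begin{gather}
\|\nabla^jQ(g,h)-Q(g,\nabla^jh)\|_{\cZ^0_{\ell-4j}}+\|Q(g,h)\|_{\cZ_{\ell-1}}\lesssim\|g\|_{\cX_{15}}\|h\|_{\cY_\ell},\label{eq:Q1}\\
\|Q(\mu,h)\|_{\cZ_{\ell-1}}\lesssim\|h\|_{\cY_\ell},\qquad
\|Q(g,h)\|_{\cZ^0_7}\lesssim\|g\|_{\cX^0_7}\|h\|_{\cY_{15}}.\label{eq:Q2}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. The coefficients.} Let $z=v-v_*$. We claim that
\[
|z\wedge p|\lesssim|z|\,\la v_*\ra\,\wv^{-1}|p|_v .
\]
If $|z|\ge\wv/2$, this follows from $|z\wedge p|\le|v\wedge p|+|v_*||p|$. Otherwise $\la v_*\ra\ge\wv/2$, and we use $|z\wedge p|\le|z||p|$.

Now $a(z)p\cdot q=|z|^\gamma(z\wedge p)\cdot(z\wedge q)$. Moreover $\int|z|^{2\gamma+4}\la v_*\ra^{-10}dv_*\lesssim\wv^{2\gamma+4}$, because $-2\le2\gamma+4\le6$. The Cauchy--Schwarz inequality yields
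\begin{equation}\label{eq:a}
|(a*g)p\cdot q|\lesssim|g|_7\,\wv^\gamma\,|p|_v\,|q|_v .
\end{equation}
Split $b=b_0+b_1$ with $b_0=\chi b$. The kernel $b_0$ is compactly supported and belongs to $L^{6/5}$, while $|b_1|\lesssim\la z\ra^{\gamma+1}$ and $|\Div b_1|\lesssim\la z\ra^\gamma$. By the inequalities of Young and Peetre,
\[
\|\wv^7\,b_0*g\|_{L^3}\lesssim|g|_7,\qquad|b_1*g|\lesssim\wv^{\gamma+1}|g|_7,\qquad|(\Div b_1)*g|\lesssim\wv^\gamma|g|_7 .
\]

\emph{Step 2. Point (i).} With $w=\wv^{2\ell}$,
\[
\la Q(g,h),\varphi\ra_\ell=-\int\big\{(a*g)\nabla_vh-(b_0*g)h-(b_1*g)h\big\}\cdot\nabla_v(\varphi w).
\]
As $w$ is radial, $|\nabla_v(\varphi w)|_v\lesssim w\,(|\nabla_v\varphi|_v+\wv^{-1}|\varphi|)$. By \eqref{eq:a}, the first term is at most $C|g|_7|h|_{*,\ell}|\varphi|_{*,\ell}$. So is the second, by H\"older's inequality with exponents $3,6,2$ and the Sobolev bound $\|\wv^{\ell+\gamma/2}h\|_{L^6}\lesssim|h|_{*,\ell}$. The third is at most $C|g|_7|h|_{*,\ell+1}|\varphi|_{*,\ell}$. When $\varphi=h$ it equals
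\[
\frac12\int\big\{(b_1*g)\cdot\nabla_vw-((\Div b_1)*g)\,w\big\}h^2,
\]
which is bounded by $C|g|_7|h|_{*,\ell}^2$.

\emph{Step 3. Point (ii).} The difference in \eqref{eq:Q1} is a sum of terms $Q(\nabla^ig,\nabla^{j-i}h)$ with $1\le i\le j$. By (i), we must bound
\[
|\nabla g|_7\,|h|_{*,\ell-3},\qquad|\nabla g|_7\,|\nabla h|_{*,\ell-7},\qquad|\nabla^2g|_7\,|h|_{*,\ell-7}
\]
in $L^2_x$, and Lemma~\ref{lem:sob} does this. For the terms $Q(g,\nabla^jh)$ and for those containing $\mu$, we put the first argument in $L^\infty_x$. For the last estimate we put $|h|_{*,8}$ in $L^\infty_x$.
\end{proof}

\subsection{Splitting of the operator}
For constants $N,r_0$ and a given function $g$, define
\[
\cA h:=Q(h,\mu)+N\chi_{r_0}h,\qquad\cB_gh:=Q(\mu+g,h)-N\chi_{r_0}h-X_Lh .
\]
For $L=\infty$ we have $\Lambda=\cA+\cB_0$, which is the splitting used on the torus in \cite{CTW,CM}. Equation \eqref{eq:f} then reads $\partial_tf=\cB_ff+\cA f$.

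\begin{lem}\label{lem:split}
One can choose $N,r_0,c_0,\eps_*>0$ so that, whenever $\|g\|_{\cX_{15}}\le2\eps_*$ and $6\le\ell\le k+20$, one has in every fibre
\begin{equation}\label{eq:coer}
\la Q(\mu+g,h)-N\chi_{r_0}h,h\ra_\ell\le-c_0|h|_{*,\ell}^2 .
\end{equation}
Moreover, for every $s\ge0$,
\begin{equation}\label{eq:A}
\|\wv^s\mu^{-1/2}\cA h\|_{L^2_v}\lesssim|h|_7,\qquad\|\cA h\|_{\cX_s}\lesssim\|h\|_{\cX_{15}},
\end{equation}
and the same bounds hold with $Q(h,\mu)$ in place of $\cA h$.
\end{lem}

\begin{proof}
Let $\bar a,\bar b,\bar c$ be the convolutions of $a,b,c$ with $\mu(x,\cdot)$, and let $w=\wv^{2\ell}$. Integration by parts gives
\[
\la Q(\mu,h),h\ra_\ell=-\int w\,\bar a\nabla_vh\cdot\nabla_vh+\int\Big(\frac12\bar a:\nabla_v^2w+\bar b\cdot\nabla_vw-\frac12\bar c\,w\Big)h^2 .
\]
It is classical that $\bar ap\cdot p\gtrsim\wv^\gamma|p|_v^2$, and that, as $|v|\to\infty$,
\[
\tr\bar a=(2\rho+o(1))|v|^{\gamma+2},\quad\bar b\cdot v=-(2\rho+o(1))|v|^{\gamma+2},\quad\bar c=-(2(\gamma+3)\rho+o(1))|v|^\gamma .
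\]
See \cite{DL}, \cite[Lemma 3]{Guo} and \cite[Lemma 2.1]{CM} for the centred Maxwellian. Translation by the bounded vector $u(x)$ preserves these facts, uniformly in $x$. Also $\bar av\cdot v\lesssim\wv^{\gamma+2}$ by \eqref{eq:a}.

The expression in parentheses is therefore $-\rho\,(2\ell-\gamma-3+o(1))\wv^\gamma w$. Taking $r_0$ and then $N$ large proves \eqref{eq:coer} for $g=0$. The general case follows from Lemmas~\ref{lem:sob} and~\ref{lem:Q}(i), for $\eps_*$ small.

For \eqref{eq:A}, write $Q(h,\mu)=(a*h):\nabla_v^2\mu-(c*h)\mu$. The kernel $c$ is the sum of a compactly supported finite measure and a function bounded by $C\la z\ra$. We conclude with \eqref{eq:a}, the Leibniz rule and the Gaussian decay of the derivatives of $\mu$.
\end{proof}

\subsection{Hypodissipativity}
We next solve
\begin{equation}\label{eq:lin}
\partial_th=\cB_{g(t)}h+S\quad\text{on }[0,T],\qquad h(0)=h_0 .
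\end{equation}

\begin{prop}\label{prop:B}
After decreasing $\eps_*\le1$, the following holds uniformly in $T$ and $L$. Let $\|g\|_{L^\infty(0,T;\cX_{15})}\le\eps_*$, $n\in\{0,2\}$ and $7+4n\le\ell\le k+6$. For $h_0\in\cX^n_\ell$ and $S\in L^2(0,T;\cZ^n_\ell)$, problem \eqref{eq:lin} has a solution, unique in $\cW^0_7([0,T])$, and
\begin{equation}\label{eq:B1}
\|h\|_{\cW^n_\ell([0,T])}\lesssim\|h_0\|_{\cX^n_\ell}+\|S\|_{L^2(0,T;\cZ^n_\ell)} .
\end{equation}
Moreover, for $m,m'\in[\ell,k+6]$ and with $I_i:=[i,\min(i+1,t)]$,
\begin{equation}\label{eq:B2}
\|h(t)\|_{\cX^n_\ell}\lesssim\Theta_{m-\ell}(t)\|h_0\|_{\cX^n_m}+\sum_{i=0}^{\lfloor t\rfloor}\Theta_{m'-\ell}(t-i)\,\|S\|_{L^2(I_i;\cZ^n_{m'})}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Energy estimate and uniqueness.} In this step $g$ may have norm up to $2\eps_*$. Assume that $\nabla^jh\in\cW^0_{\ell+1}$ for $j\le n$, so that Lemma~\ref{lem:chain}(ii) applies. Put $\ell_j=\ell-4j$, $e_j=\|\nabla^jh\|_{\cX^0_{\ell_j}}$ and $d_j=\|\nabla^jh\|_{\cY^0_{\ell_j}}$. By Lemma~\ref{lem:comm},
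\[
\Big|\int_M\la[\nabla^j,X_L]h,\nabla^jh\ra_{\ell_j}\Big|\lesssim\sum_{i<j}\|\nabla^ih\|_{\cY^0_{\ell_j+1-\gamma}}\,d_j\le\sum_{i<j}d_id_j,
\]
because $1-\gamma\le4$. By Lemma~\ref{lem:Q}(i), the terms in which a derivative falls on $\mu$ obey the same bound. Together with \eqref{eq:coer} and \eqref{eq:Q1}, this gives
\[
\frac12\frac d{dt}e_j^2+c_0d_j^2\le C\sum_{i<j}d_id_j+C\eps_*\|h\|_{\cY^n_\ell}^2+\|S\|_{\cZ^n_\ell}\,d_j .
\]
Set $y=\sum_{j\le n}\eta^je_j^2$, which is equivalent to $\|h\|_{\cX^n_\ell}^2$. Choosing $\eta$ and then $\eps_*$ small, we obtain
\begin{equation}\label{eq:y}
y(t)+c_1\int_0^t\|h\|_{\cY^n_\ell}^2\le y(0)+C\int_0^t\|S\|_{\cZ^n_\ell}^2
\end{equation}
for some $c_1>0$. The same computation with $n=0$ and $\ell=6$ proves uniqueness in $\cW^0_7$.

\emph{Step 2. Existence.} Suppose first that $L<\infty$, that $h_0$ and $S$ are smooth and compactly supported, and that $t\mapsto g(t)$ takes finitely many values, all in $C_c^\infty(TM)$. Complete the $H_i$ by three fundamental vertical fields to a frame $Y_1,\dots,Y_6$ of $P$. These fields are complete and divergence free, and their structure functions are bounded with all their derivatives.

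Add the viscosity $\kappa\sum_pY_p^2h$, with $0<\kappa\le1$, to the right-hand side of \eqref{eq:lin}. Lions' theorem \cite{Lions} solves the new problem on $P\times\R^3$ with the weight $k+20$, since \eqref{eq:coer} gives coercivity on test functions. Difference quotients along the flows of the $Y_p$ then show successively that $Y_ph\in\cW^0_{k+18}$ and $Y_pY_qh\in\cW^0_{k+16}$.

By Gronwall's lemma, these norms are bounded independently of $\kappa$. Indeed, the commutator of $X_L$ with a product of $j$ fields $Y_p$ has order $j$ in the $Y_p$ and has bounded coefficients. The commutator with the viscosity is absorbed by the viscous dissipation. The terms in which a derivative falls on $\mu+g$ are controlled by the preceding orders, through Lemma~\ref{lem:Q}(i).

The viscous solution is unique, so it is a lift. As $\kappa\to0$ we obtain a solution of \eqref{eq:lin} to which Step 1 applies.

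In general, approximate $h_0$ and $S$ in norm. Approximate $g$ in $L^2(0,T;\cX_{15})$ by functions as above of norm at most $2\eps_*$, and approximate $L=\infty$ by finite values. Estimate \eqref{eq:y} is uniform. By \eqref{eq:Q1} if $n=2$, and by Lemma~\ref{lem:Q}(i) in all cases, $Q(g,h)$ passes to the limit in distributions. A weak limit thus solves \eqref{eq:lin} and satisfies \eqref{eq:y}, hence \eqref{eq:B1}. By uniqueness, \eqref{eq:y} also holds starting from any intermediate time.

\emph{Step 3. Decay.} Let $S=0$. Then $y$ is nonincreasing and $y'\lesssim-\|h\|_{\cX^n_{\ell+\gamma/2}}^2$ almost everywhere. For $\gamma\ge0$ this gives exponential decay. For $\gamma<0$ and $m>\ell$, we have $\|h(t)\|_{\cX^n_m}\lesssim\|h_0\|_{\cX^n_m}$ by \eqref{eq:B1}, and interpolation gives
\[
y'\lesssim-y^{1+\nu}\,\|h_0\|_{\cX^n_m}^{-2\nu},\qquad\nu=\frac{|\gamma|}{2(m-\ell)} .
\]
Integrating this inequality yields the first term of \eqref{eq:B2}. For the second term, write $S=\sum_iS\mathbf 1_{I_i}$ and use linearity. For each piece, apply \eqref{eq:B1} on $I_i$ and the decay just proved afterwards.
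\end{proof}

\subsection{Regularization}
The operator $\cA$ gains velocity decay but no spatial regularity. The missing gain comes from the following form of velocity averaging \cite{GLPS}. Its proof uses a mixed term of the kind employed by H\'erau \cite{Her}, in which we mollify the velocity derivative.

\begin{lem}\label{lem:av}
Let $15\le m<\ell$ and $\delta>0$. There is $C_\delta$ such that, for every interval $I$ of length at most $1$,
\[
\|f\|_{L^2(I;\cX_m)}\le\delta Z+C_\delta\|f\|_{L^2(I\times M;L^1_v)},\qquad
Z:=\|f\|_{\cW_\ell(I)}+\|(\partial_t+X)f\|_{L^2(I;\cZ_{\ell-1})}.
\]
\end{lem}

\begin{proof}
Fix $r$ so large that $\|(1-\chi_r)f\|_{L^2(I;\cX_m)}\le\delta Z/2$. The constants below may depend on $r$. In this proof, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(P\times\R^3)$. Put $D=\partial_t+X$ and $y_j^2=\int_I\|\chi_r\nabla^jf\|^2dt$.

\emph{Step 1. An approximate commutation relation.} Let $\varrho\in C_c^\infty(\R^3)$ be even with integral $1$. For $0<\tau<1$ set $\varrho_\tau=\tau^{-3}\varrho(\cdot/\tau)$ and
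\[
K_i\varphi:=\chi_r\,\big(\partial_i\varrho_\tau*(\chi_r\varphi)\big).
\]
These operators act in $v$ only, and they are skew-adjoint. They satisfy $\|K_i\varphi\|\lesssim\tau^{-1}\|\chi_r\varphi\|$ and $\|\nabla_vK_i\varphi\|\lesssim\tau^{-2}\|\chi_r\varphi\|$. The commutator $[K_i,v_l]$ has the same form, with the kernel $-z_l\partial_i\varrho_\tau(z)$. This kernel is bounded in $L^1$, is supported in $|z|\lesssim\tau$, and has integral $\delta_{il}$. Hence
\begin{equation}\label{eq:K}
\|[K_i,v_l]\varphi-\delta_{il}\chi_r^2\varphi\|\lesssim\tau\|\nabla_v(\chi_r\varphi)\| .
\end{equation}

\emph{Step 2. The mixed term.} Let $j\in\{1,2\}$ and let $\varphi$ be a component of $\nabla^{j-1}f$. By Lemma~\ref{lem:comm}, the distributions $D\varphi$, $H_iD\varphi$ and $DH_i\varphi$ have norm at most $CZ$ in $L^2(I\times P;H^{-1}(\{|v|<3r\}))$.

Set $J=(K_i\varphi,H_i\varphi)$. We have $DK_i\varphi=K_iD\varphi-[K_i,v_l]H_l\varphi$. Since $K_i$ and $H_i$ are commuting skew-adjoint operators, $(K_iD\varphi,H_i\varphi)=(H_iD\varphi,K_i\varphi)$. Lemma~\ref{lem:chain}(ii), localized in $v$ and polarized, gives
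\[
\frac{dJ}{dt}+([K_i,v_l]H_l\varphi,H_i\varphi)=(H_iD\varphi+DH_i\varphi,K_i\varphi).
\]
Multiply by $\theta(t)=\min(1,\mathrm{dist}(t,\partial I)/\tau)$, integrate over $I$, and sum over the components $\varphi$. We use \eqref{eq:K}, the bound $|\theta'J|\lesssim\tau^{-2}\|\chi_r\varphi\|\,Z$, and the fact that $\theta=1$ outside a set of length at most $2\tau$. The result is
\[
y_j^2\lesssim\tau Z^2+\tau^{-2}Z\,y_{j-1}.
\]

\emph{Step 3. Conclusion.} It follows that $y_j\le\delta'Z+C_{\delta'}y_{j-1}$ for $j=1,2$ and every $\delta'>0$. Nash's inequality in $v$ gives $y_0\le\delta'Z+C_{\delta'}\|f\|_{L^2(I\times M;L^1_v)}$. We apply these three inequalities in turn, with smaller and smaller values of $\delta'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}
Here $M$ is closed.

\smallskip\noindent
\emph{Step 1. The semigroup.} Since $a(z)z=0$, we have $\bar b=\bar a\nabla_v\mu/\mu$, and so
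\begin{equation}\label{eq:sym}
Q(\mu,h)=\Div_v\big(\mu\,\bar a\,\nabla_v(h/\mu)\big).
\end{equation}
The operator $X$ is skew-symmetric on $E$, and $h\mapsto Q(h,\mu)$ is bounded on $E$ by Lemma~\ref{lem:split}. Lions' theorem therefore gives a solution in $L^2_{\rm loc}([0,\infty);V)$, where
\[
V=\Big\{h\in E:\ \int\mu\,\bar a\nabla_v(h/\mu)\cdot\nabla_v(h/\mu)<\infty\Big\}\subset\cY^0_7 .
\]
The energy identity in $E$ follows from Lemma~\ref{lem:chain} applied to $\chi_r\mu^{-1/2}h$, because $\bar a\nabla_v\chi_r\cdot\nabla_v\chi_r\lesssim r^{\gamma-2}\to0$. This gives uniqueness and continuity in time. With $h^\perp=h-\pi h$ and $d=\|\wv^{1+\gamma/2}h^\perp\|_E$, estimate \eqref{eq:gap} yields
\begin{equation}\label{eq:micro}
\frac d{dt}\|h\|_E^2\lesssim-d^2 .
\end{equation}
The elements of $\mu\cK$ are stationary, and the moments against $\cK$ are conserved. Thus $S_\Lambda$ commutes with $\Pi$, and we may assume that $\Pi h=0$.

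\smallskip\noindent
\emph{Step 2. Macroscopic equations.} Write $\pi h=\mu\,(\alpha+\xi\cdot v+\beta|v|^2)$, where $\alpha,\xi,\beta$ now depend on $(t,x)$. We expand in powers of $v$ rather than $v-u$, so that the rotation does not appear in the identity
\begin{equation}\label{eq:poly}
(\partial_t+X)(\alpha+\xi\cdot v+\beta|v|^2)=\partial_t\alpha+(\partial_t\xi+\nabla\alpha)\cdot v+(\partial_t\beta\,\mathrm{Id}+\Def\xi)v\cdot v+|v|^2\,\nabla\beta\cdot v .
\end{equation}
The product of this polynomial with $\mu$ equals $-(\partial_t+X)h^\perp+\cL h^\perp$.

In the $13$-dimensional space spanned by $1,v_i,v_iv_j,|v|^2v_i$, take the dual basis for the scalar product of $L^2(\mu\,dv)$. It consists of tensor-valued polynomials $\phi_0,\dots,\phi_3$, smooth in $x$, which extract the four coefficients in \eqref{eq:poly}. Put $\sigma_j=\int h^\perp\phi_j\,dv$. We have
\[
\int\phi_j\,Xh^\perp dv=\Div\int\phi_j\otimes v\,h^\perp dv-\int(X\phi_j)h^\perp dv,\qquad
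\int\phi_j\,\cL h^\perp dv=\int h^\perp\cL(\mu\phi_j)\mu^{-1}dv .
\]
The functions $X\phi_j$ and $\mu^{-1}\cL(\mu\phi_j)$ grow at most polynomially in $v$. Hence $\|\sigma_j\|_{L^2(M)}\lesssim d$, and the four quantities
\begin{equation}\label{eq:macro}
\partial_t(\alpha+\sigma_0),\qquad\partial_t(\xi+\sigma_1)+\nabla\alpha,\qquad\partial_t(\beta\,\mathrm{Id}+\sigma_2)+\Def\xi,\qquad\partial_t\sigma_3+\nabla\beta
\end{equation}
are bounded by $Cd$ in $H^{-1}(M)$.

\smallskip\noindent
\emph{Step 3. A Lyapunov functional.} In this step, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(M)$. The operators $\nabla^*\nabla$ on functions and $\Def^*\Def$ on vector fields are elliptic. Their kernels are the constants and the Killing fields. Let $G_0$ and $G_1$ be their Green operators, which gain two derivatives. Let $\alpha^\circ,\xi^\circ,\beta^\circ$ be the components of $\alpha,\xi,\beta$ orthogonal to these kernels, and let $q^2=\|\alpha^\circ\|^2+\|\xi^\circ\|^2+\|\beta^\circ\|^2$. Define
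\begin{gather*}
J_\beta=\big(\sigma_3,\nabla G_0(\beta+\tfrac13\tr\sigma_2)\big),\qquad
J_\xi=\big(\beta\,\mathrm{Id}+\sigma_2,\Def G_1(\xi+\sigma_1)\big),\\
J_\alpha=\big(\xi+\sigma_1,\nabla G_0(\alpha+\sigma_0)\big).
\end{gather*}
Each of them is bounded by $C\|h\|_E^2$. By \eqref{eq:macro}, the time derivatives of $\beta+\frac13\tr\sigma_2$, $\xi+\sigma_1$ and $\alpha+\sigma_0$ are bounded in $H^{-1}$ by $C(d+\|\xi^\circ\|)$, $C(d+\|\alpha^\circ\|)$ and $Cd$ respectively. Constant multiples of $\mathrm{Id}$ are orthogonal to the range of $\Def$, and Killing fields are orthogonal to gradients. Using \eqref{eq:macro} again for the first factors, we find
\begin{align*}
\tfrac d{dt}J_\beta&\le-\|\beta^\circ\|^2+Cd(d+q),\\
\tfrac d{dt}J_\xi&\le-\|\xi^\circ\|^2+C\|\beta^\circ\|\,\|\alpha^\circ\|+Cd(d+q),\\
\tfrac d{dt}J_\alpha&\le-\|\alpha^\circ\|^2+Cd(d+q).
\end{align*}
For $A$ large, $J=AJ_\beta+J_\xi+J_\alpha$ therefore satisfies $\frac d{dt}J\le-\frac12q^2+Cd^2$.

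Let $h^\circ=\mu(\alpha^\circ+\xi^\circ\cdot v+\beta^\circ|v|^2)$. Then $\pi h-h^\circ\in\mu\cK$ and $\Pi\pi h=\Pi h=0$. It follows that $\pi h=h^\circ-\Pi h^\circ$, and so $\|\wv^{1+\gamma/2}\pi h\|_E\lesssim q$. For $\eta$ small, $y=\|h\|_E^2+\eta J$ is equivalent to $\|h\|_E^2$, and \eqref{eq:micro} gives
\begin{equation}\label{eq:hypo}
y'\lesssim-\|\wv^{1+\gamma/2}h\|_E^2 .
\end{equation}
This proves the theorem when $\gamma\ge-2$.

\smallskip\noindent
\emph{Step 4. The case $\gamma<-2$.} Let $w=\min(\wv,r)^s$ with $r\ge1$. The constants below do not depend on $r$. By \eqref{eq:sym},
\[
(Q(\mu,h),w^2h)_E=(Q(\mu,wh),wh)_E+\int(\bar a\nabla_vw\cdot\nabla_vw)\,h^2\mu^{-1},
\]
and $\bar a\nabla_vw\cdot\nabla_vw\lesssim\wv^{\gamma-2}w^2$. By Lemma~\ref{lem:split}, the terms $(Q(h,\mu),w^2h)_E$ and $(Q(wh,\mu),wh)_E$ are bounded by $C\|\wv^{1+\gamma/2}h\|_E^2$. So is $\|\pi(wh)\|_E^2$. Applying \eqref{eq:gap} to $wh$, we get, for some $c_2>0$,
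\[
\frac d{dt}\|wh\|_E^2\le-c_2\|\wv^{1+\gamma/2}wh\|_E^2+C\|\wv^{\gamma/2-1}wh\|_E^2+C\|\wv^{1+\gamma/2}h\|_E^2\lesssim\|\wv^{1+\gamma/2}h\|_E^2 .
\]
By \eqref{eq:hypo}, the time integral of the right-hand side is at most $C\|h(0)\|_E^2$. Letting $r\to\infty$ gives $\|\wv^sh(t)\|_E\lesssim\|\wv^sh(0)\|_E$. Since $1+\gamma/2\ge-1/2$, interpolation in \eqref{eq:hypo} yields
\[
y'\lesssim-y^{1+1/(2s)}\,\|\wv^sh(0)\|_E^{-1/s},
\]
and the algebraic rate follows by integration. \qed

\section{The nonlinear equation}\label{sec:NL}

We also consider \eqref{eq:landau} with $X_L$ in place of $X$, and call it the \emph{$L$-equation}. By Lemmas~\ref{lem:chain} and~\ref{lem:Q}, any solution $f\in\cW_k([0,T])$ is continuous in time with values in $\cX^0_{k-1}$.

Such a solution satisfies \eqref{eq:laws}. Indeed $\int Q(F,F)\psi\,dv=0$ for $\psi\in\cK_2$. Testing the equation with $\zeta_r(x)\psi$, where $\zeta_r$ is the cut-off from the proof of Lemma~\ref{lem:chain}, leaves an error of size $Cr^{-1}\|f\|_{\cX^0_7}$.

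\subsection{The entropy inequality}
Some care is needed here, since $F$ may vanish and the volume of $M$ may grow exponentially.

\begin{lem}\label{lem:H}
Let $F=\mu+f\ge0$ solve the $L$-equation, with $f\in\cW_k([0,T])$ and $\sH(F_0)<\infty$. If $L<\infty$, or if $M$ is closed, then \eqref{eq:H} holds on $[0,T]$.
\end{lem}

\begin{proof}
\emph{Step 1. A local inequality.} Apply Lemma~\ref{lem:chain}(i) with $\Phi_\delta(F)=(F+\delta)\log(F+\delta)-\delta\log\delta$, where $0<\delta\le1$, and integrate in $v$. With $p=\nabla_vF/(F+\delta)$ and $a=a(v-v_*)$, the collision term is
\begin{multline*}
-\iint a\big(F_*\nabla_vF-F(\nabla_vF)_*\big)\cdot p\\
=-\frac12\iint FF_*\,a(p-p_*)\cdot(p-p_*)-\delta\iint F_*\,ap\cdot p+\iint a\,(\delta p_*)\cdot(Fp).
\end{multline*}
Let $\delta\to0$. Fatou's lemma applies to the first term on the right, and the second term is nonpositive. The last integrand is dominated by $|a|\,|\nabla_vF|\,|(\nabla_vF)_*|$, whose integral in $(v,v_*)$ is at most $C|\nabla_vF|_7^2\in L^1_{\rm loc}(dt\,dx)$. It tends to $0$ almost everywhere, because $\nabla_vF=0$ almost everywhere on $\{F=0\}$. Also $|\Phi_\delta(F)|\lesssim F^{1/2}+F^2$, so the transport terms converge.

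The function $1+\log\mu$ is a collision invariant in each fibre, and $X_L\mu=0$. We can therefore add the linear terms of the relative entropy. Let $\mathfrak h(t,x)\ge0$ and $\mathfrak d(t,x)\ge0$ be the spatial densities of $\sH$ and $\sD$. We obtain
\[
\partial_t\mathfrak h+\Div\mathfrak j+\mathfrak d\le0,\qquad\mathfrak j:=\int\chi_L\,v\,\Big(F\log\frac F\mu-F+\mu\Big)dv,
\]
where $\mathfrak h\in C([0,T];L^1_{\rm loc}(M))$.

\emph{Step 2. Integration in space.} If $M$ is closed, we integrate over $M$. If $L<\infty$, then $|\mathfrak j|\le2L\mathfrak h$. Let $\Psi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The compactly supported Lipschitz function $\zeta=\Psi(\mathrm{dist}(x,x_0)+2Lt-r)$ satisfies $\mathfrak h\,\partial_t\zeta+\mathfrak j\cdot\nabla\zeta\le0$. We test with $\zeta$ and let $r\to\infty$ by monotone convergence.
\end{proof}

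We shall use that $\int\sD(F)\,dt$ is lower semicontinuous when $F_n\to F$ in $L^2_{\rm loc}$ and $\nabla_vF_n$ is bounded in $L^2_{\rm loc}$. Indeed, $W(F_n)$ and $F_n(F_n)_*$ then converge weakly in $L^1_{\rm loc}$, and the function $(W,z)\mapsto|W|^2/z$ is convex and lower semicontinuous.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{A priori estimates}
Let $16\le\ell\le k$. We use either the time weight $\omega\equiv1$, or
\begin{equation}\label{eq:omega}
\omega(t)=\Theta_{k-\ell}(t)\quad\text{if }\gamma<0,\qquad\omega(t)=e^{-\lambda t/2}\quad\text{if }\gamma\ge0,
\end{equation}
where $\lambda>0$ is at most the rate in Proposition~\ref{prop:B}. In all cases $\omega(t-s)\omega(s)\le\omega(t)$ for $0\le s\le t$. Since $|\gamma|\le3$, we also have $\Theta_{k-\ell+6}(t)\lesssim(1+t)^{-2}\omega(t)$. Therefore
\begin{equation}\label{eq:conv}
\sum_{i=0}^{\lfloor t\rfloor}\Theta_{k-\ell+6}(t-i)\,\omega(i)\lesssim\omega(t).
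\end{equation}

\begin{prop}\label{prop:apriori}
Let $f\in\cW_k([0,T])$ solve \eqref{eq:f}, with $\sup_{[0,T]}\|f\|_{\cX_k}\le\eps_*$. Then, for every interval $I\subset[0,T]$ of length at most $1$,
\begin{equation}\label{eq:unit}
\|f\|_{\cW_\ell(I)}\lesssim\sup_I\|f\|_{\cX_\ell} .
\end{equation}
Moreover, uniformly in $T$,
\begin{equation}\label{eq:apriori}
\cN:=\sup_{t\le T}\frac{\|f(t)\|_{\cX_\ell}}{\omega(t)}\lesssim\|f_0\|_{\cX_k}+\sup_{t\le T}\frac{\|f(t)\|_{L^2_xL^1_v}}{\omega(t)} .
\end{equation}
\end{prop}

\begin{proof}
The function $f$ solves \eqref{eq:lin} with $g=f$ and $S=\cA f$, and $\|\cA f\|_{\cZ_{k+6}}\lesssim\|f\|_{\cX_{15}}$ by \eqref{eq:A}. So \eqref{eq:unit} follows from \eqref{eq:B1}, and \eqref{eq:B2} gives
\begin{equation}\label{eq:duh}
\|f(t)\|_{\cX_\ell}\lesssim\omega(t)\|f_0\|_{\cX_k}+\sum_{i=0}^{\lfloor t\rfloor}\Theta_{k-\ell+6}(t-i)\,\|f\|_{L^2(I_i;\cX_{15})}.
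\end{equation}
By Lemmas~\ref{lem:Q} and~\ref{lem:split},
\begin{equation}\label{eq:Df}
\|(\partial_t+X)f\|_{\cZ_{\ell-1}}\lesssim(1+\|f\|_{\cX_{15}})\|f\|_{\cY_\ell}+\|f\|_{\cX_{15}} .
\end{equation}
In view of \eqref{eq:unit}, the quantity $Z$ of Lemma~\ref{lem:av} on $I_i$ is at most $C\cN\omega(i)$. Denote by $\cN_0$ the last supremum in \eqref{eq:apriori}. That lemma gives
\[
\|f\|_{L^2(I_i;\cX_{15})}\le(C\delta\cN+C_\delta\cN_0)\,\omega(i).
\]
Inserting this in \eqref{eq:duh} and using \eqref{eq:conv}, we get $\cN\lesssim\|f_0\|_{\cX_k}+\delta\cN+C_\delta\cN_0$. Since $\cN$ is finite, it remains to choose $\delta$ small.
\end{proof}

\subsubsection{The Cauchy problem}

\begin{prop}\label{prop:local}
There are $T_0,\eps_2>0$ with the following property. If $\|f_0\|_{\cX_k}\le\eps_2$, then \eqref{eq:f} has a solution with $\|f\|_{\cW_k([0,T_0])}\le\eps_*$, and it is the only solution in $\cW_k([0,T_0])$. If in addition $F_0\ge0$ and $\sH(F_0)<\infty$, then $F\ge0$ and \eqref{eq:H} holds on $[0,T_0]$.
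\end{prop}

\begin{proof}
Steps 1 to 3 concern the $L$-equation and are uniform in $L\in[1,\infty]$.

\emph{Step 1. Existence.} Given $g$, let $h$ solve $\partial_th=\cB_gh+\cA g$ with $h(0)=f_0$. By \eqref{eq:B1} and \eqref{eq:A},
\[
\|h\|_{\cW_k}\le C_0\big(\|f_0\|_{\cX_k}+T_0^{1/2}\|g\|_{\cW_k}\big)
\]
on $[0,T_0]$. Thus the ball of radius $2C_0\eps_2\le\eps_*$ in $\cW_k$ is preserved if $T_0$ is small. For two elements $g,\tilde g$ of this ball,
\[
\partial_t(h-\tilde h)=\cB_g(h-\tilde h)+Q(g-\tilde g,\tilde h)+\cA(g-\tilde g).
\]
By \eqref{eq:B1} and \eqref{eq:Q2}, $\|h-\tilde h\|_{\cW^0_7}\lesssim(\eps_2+T_0^{1/2})\|g-\tilde g\|_{\cW^0_7}$. By weak compactness, the ball is complete for the distance of $\cW^0_7$. For $\eps_2$ and $T_0$ small there is a fixed point $f$.

\emph{Step 2. Uniqueness.} Let $\tilde f\in\cW_k$ be another solution, of any size. Then $h=\tilde f-f$ solves $\partial_th=\cB_fh+\cA h+Q(h,\tilde f)$ with zero datum. Hence
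\[
\|h(t)\|_{\cX^0_7}^2\lesssim\int_0^t\big(1+\|\tilde f\|_{\cY_{15}}^2\big)\|h\|_{\cX^0_7}^2\,ds,
\]
and $h=0$ by Gronwall's lemma.

\emph{Step 3. Positivity.} Let $F_-=\max(-F,0)$. On $\{F<0\}$ we have $F_-\le|f|$ and $|\nabla_v\mu|_v\lesssim\wv\mu\le\wv|f|$. Therefore $F_-\in\cW^0_8$. Apply Lemma~\ref{lem:chain}(i) to $C^2$ approximations of $\frac12F_-^2$, and integrate against $\wv^{14}$ with the cut-offs used in that lemma. By \eqref{eq:coer},
\[
\frac12\frac d{dt}\|F_-\|_{\cX^0_7}^2=\int_M\la Q(\mu+f,F_-),F_-\ra_7\,dx\le N\|F_-\|_{\cX^0_7}^2 .
\]
So $F\ge0$ if $F_0\ge0$.

\emph{Step 4. Entropy.} Denote by $f^L$ the solution for $L<\infty$ and by $f$ the solution for $L=\infty$. With $\cB$ built on $X_L$, the difference $h=f^L-f$ solves
\[
\partial_th=\cB_{f^L}h+\cA h+Q(h,f)+(1-\chi_L)Xf .
\]
The last term tends to $0$ in $L^2(0,T_0;\cX^0_9)\subset L^2(0,T_0;\cZ^0_7)$. As in Step 2, we deduce that $f^L\to f$ in $\cW^0_7$. By Lemma~\ref{lem:H}, each $\mu+f^L$ satisfies \eqref{eq:H}. This inequality passes to the limit by lower semicontinuity.
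\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that, for some integer $n\ge1$, we have a nonnegative solution on $[0,nT_0]$ which satisfies \eqref{eq:H} and $\sup\|f\|_{\cX_k}\le\eps_*$. For $n=1$ this is Proposition~\ref{prop:local}, provided $\eps_0\le\eps_2$.

We have $F\log(F/\mu)-F+\mu\ge(\sqrt F-\sqrt\mu)^2$, and $\int(F+\mu)\,dv\lesssim1$ by Lemma~\ref{lem:sob}. The Cauchy--Schwarz inequality in $v$ gives
\[
\|f(t)\|_{L^2_xL^1_v}^2\le2\int_M\Big(\int(\sqrt F-\sqrt\mu)^2dv\Big)\Big(\int(F+\mu)\,dv\Big)dx\lesssim\sH(F(t))\le\sH(F_0).
\]
Proposition~\ref{prop:apriori}, with $\ell=k$ and $\omega\equiv1$, now yields
\[
\sup_{t\le nT_0}\|f(t)\|_{\cX_k}\le C_1\big(\|f_0\|_{\cX_k}+\sH(F_0)^{1/2}\big)\le C_1\eps_0,
\]
where $C_1$ does not depend on $n$. If $C_1\eps_0\le\eps_2$, Proposition~\ref{prop:local} extends the solution uniquely to $[0,(n+1)T_0]$, with the same properties. Induction and \eqref{eq:unit} complete the proof.

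The manifold enters these constants only through Lemmas~\ref{lem:comm} and~\ref{lem:sob} and the bounds on $\nabla\mu$ and $\nabla^2\mu$. This gives the dependence stated in the theorem.
\end{proof}

\subsubsection{Convergence to equilibrium}
After decreasing $\eps_0$, Theorem~\ref{thm:main}(ii) follows from part (i) and the next result.

\begin{prop}\label{prop:limit}
Let $F=\mu+f\ge0$ be a global solution with $\sup_{t\ge0}\|f\|_{\cW_k([t,t+1])}<\infty$ and $\int_0^\infty\sD(F)\,dt<\infty$. Assume either that $M$ is closed and $F\ne0$, or that $M$ is not compact and $\sup_t\|f(t)\|_{\cX_k}$ is small enough. Then the conclusion of Theorem~\ref{thm:main}(ii) holds. If $M$ is closed, we also have $\|F-\mu_\infty\|_{L^2([t,t+1]\times M;L^1_v)}\to0$.
\end{prop}

\begin{proof}
\emph{Step 1. Compactness.} Let $t_n\to\infty$. The functions $F_n=F(t_n+\cdot)$ are bounded in $L^2_{\rm loc}(\R;H^1_{\rm loc}(TM))$, and their time derivatives are bounded in $L^2_{\rm loc}(\R;H^{-1}_{\rm loc}(TM))$. By the Aubin--Lions lemma and the bound in $\cX_k$, a subsequence converges to some $G\ge0$, in the sense that $|F_n-G|_7\to0$ in $L^2_{\rm loc}(\R\times M)$. Moreover $F_n(t)-G(t)\to0$ weakly in $\cX_k$ for every $t$. By Lemma~\ref{lem:Q}(i), $G$ solves \eqref{eq:landau} on $\R$. By lower semicontinuity, $\sD(G)=0$ for almost every $t$.

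The map $t\mapsto G(t)-\mu$ is bounded and weakly continuous in $\cX_k$, and $H^2_{\rm loc}(M)$ embeds compactly in $C^0_{\rm loc}(M)$. So, in a local frame, the map $(t,x)\mapsto G(t,x,\cdot)$ is bounded and weakly continuous for the norm $|\cdot|_8$. In particular the mass, momentum and energy densities of $G$ are continuous.

\emph{Step 2. The limit is a local Maxwellian.} For almost every $(t,x)$ we have $W(G)=0$. At such a point we argue as in \cite{DV2}. Let $a^0,b^0$ be the kernels for $\gamma=0$. Integrating $(v-v_*)\wedge W(G)=0$ in $v_*$ gives
\[
(a^0*G)\nabla_vG=(b^0*G)\,G .
\]
If $G(t,x,\cdot)\ne0$, the matrix $a^0*G$ is polynomial and positive definite, so $G(t,x,\cdot)$ is smooth and positive. Then $\nabla_v\log G(v)-\nabla_v\log G(v_*)$ is parallel to $v-v_*$ for all $v,v_*$. This forces $\nabla_v\log G=\xi+2\beta v$, so that $G(t,x,\cdot)$ is a Maxwellian.

Let $\Omega\subset\R\times M$ be the open set where $\int G\,dv>0$. On $\Omega$ the temperature of $G$ is positive and continuous. By weak continuity, $G(t,x,\cdot)$ is a Maxwellian at every point of $\Omega$. Thus $G$ is continuous and positive over $\Omega$, and it vanishes elsewhere. It follows that $Q(G,G)=0$, and hence $(\partial_t+X)G=0$.

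\emph{Step 3. There is no vacuum.} The set $\Omega$ is not empty, by conservation of mass if $M$ is closed and by smallness otherwise. Given $(t_1,x_1)$, choose $(t_0,x_0)\in\Omega$ with $t_0\ne t_1$. By the Hopf--Rinow theorem, some geodesic passes through $x_0$ at time $t_0$ and through $x_1$ at time $t_1$. Let $v_1$ be its velocity at time $t_1$. Since $G$ is transported by the geodesic flow, it is essentially bounded below by a positive constant near $(t_1,x_1,v_1)$. The mass density is continuous, so $(t_1,x_1)\in\Omega$.

\emph{Step 4. The limit is an equilibrium.} We can now write $\log(G/\mu)=\alpha+\xi\cdot v+\beta|v|^2$, with continuous coefficients. This function is transported, so \eqref{eq:poly} gives, in the sense of distributions,
\[
\partial_t\alpha=0,\qquad\partial_t\xi+\nabla\alpha=0,\qquad\partial_t\beta\,\mathrm{Id}+\Def\xi=0,\qquad\nabla\beta=0 .
\]
Suppose that $M$ is closed. Integrating the trace of the third equation over $M$ shows that $\beta$ is constant, whence $\Def\xi=0$. Then $\Delta\alpha=-\partial_t\Div\xi=0$. So $\alpha$ is constant and $\xi$ does not depend on time.

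Suppose that $M$ is not compact. The parameters of a Maxwellian depend smoothly on its moments, so smallness gives $|\alpha|+|\xi|+|\beta|\lesssim|G-\mu|_7$. The coefficients are thus bounded in $L^2\cap L^\infty(M)$, uniformly in time. As the volume is infinite, $\beta=0$. As $\xi(t)=\xi(0)-t\nabla\alpha$ stays bounded, $\nabla\alpha=0$, and so $\alpha=0$. Hence $\xi$ is independent of time and $\Def\xi=0$.

In both cases $\xi$ is smooth by ellipticity, and $G$ is an equilibrium with $\log(G/\mu)\in\cK_2$.

\emph{Step 5. Uniqueness of the limit.} By \eqref{eq:laws}, $\int(F_0-G)\psi=0$ for all $\psi\in\cK_2$. If $G_1$ and $G_2$ are two equilibria with these properties, then $\int(G_1-G_2)\log(G_1/G_2)=0$, so $G_1=G_2$. The limit is therefore independent of the sequence $(t_n)$. The convergence of the moments follows from the compact embedding used in Step 1.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}
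Since $M$ has finite volume, \eqref{eq:Hbound} gives $\sH(F_0)\lesssim\eps_1$. For $\eps_1$ small, Theorem~\ref{thm:main} applies, and
\[
\eps:=\sup_{t\ge0}\|f\|_{\cW_k([t,t+1])}\lesssim\eps_1^{1/2}.
\]
Take $\omega$ as in \eqref{eq:omega}, with $\lambda$ also at most the rate in Theorem~\ref{thm:linear}. Fix $T>0$ and let $\cN$ be as in \eqref{eq:apriori}.

Let $f_1$ be the solution of
\[
\partial_tf_1=\cB_0f_1+Q(f,f),\qquad f_1(0)=f_0 .
\]
By \eqref{eq:Q1}, $\|Q(f,f)\|_{L^2(I_i;\cZ^0_{k-1})}\lesssim\eps\,\cN\omega(i)$. We apply \eqref{eq:B2} with $n=0$, lower weight $7$, $m=k$ and $m'=k-1$. Since $k-8\ge k-\ell+6$, estimate \eqref{eq:conv} yields
\begin{equation}\label{eq:f1}
\|f_1(t)\|_{\cX^0_7}\lesssim\omega(t)\big(\|f_0\|_{\cX_k}+\eps\,\cN\big),\qquad t\le T .
\end{equation}

The remainder $f_2=f-f_1$ solves $\partial_tf_2=\Lambda f_2+\cA f_1$ with zero datum. By Proposition~\ref{prop:B} and Gronwall's lemma, this problem has at most one solution in $\cW^0_7$. By \eqref{eq:A}, $\|\wv^s\cA f_1\|_E\lesssim\|f_1\|_{\cX^0_7}$ for every $s$. Consequently
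\[
f_2(t)=\int_0^tS_\Lambda(t-\tau)\,\cA f_1(\tau)\,d\tau .
\]
Theorem~\ref{thm:linear}, with $s$ large if $\gamma<-2$, gives
\[
\|f_2(t)-\Pi f_2(t)\|_E\lesssim\int_0^t\frac{\omega(t-\tau)}{(1+t-\tau)^2}\,\|f_1(\tau)\|_{\cX^0_7}\,d\tau .
\]
By \eqref{eq:laws}, $\int f_2\psi=-\int f_1\psi$ for all $\psi\in\cK$, so that $\|\Pi f_2\|_E\lesssim\|f_1\|_{\cX^0_7}$. Combining these bounds with \eqref{eq:f1}, we obtain
\[
\|f(t)\|_{L^2_xL^1_v}\lesssim\|f_1(t)\|_{\cX^0_7}+\|f_2(t)\|_E\lesssim\omega(t)\big(\|f_0\|_{\cX_k}+\eps\,\cN\big).
\]
Proposition~\ref{prop:apriori} then gives $\cN\lesssim\|f_0\|_{\cX_k}+\eps\,\cN$. For $\eps_1$ small we conclude that $\cN\lesssim\|f_0\|_{\cX_k}$, uniformly in $T$. \qed

\subsection{Proof of Corollary~\ref{cor:large}}
Take any equilibrium as reference. By \eqref{eq:Hbound} and Lemma~\ref{lem:H}, the total entropy dissipation is finite. Proposition~\ref{prop:limit} therefore provides an equilibrium $\mu_\infty$.

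We now take $\mu_\infty$ as reference and put $f=F-\mu_\infty$. The moments of $f$ against $\cK$ vanish. Estimate \eqref{eq:Df} requires no smallness. With $\ell=k$, it shows that the quantity $Z$ of Lemma~\ref{lem:av} on $[t,t+1]$ is bounded uniformly in $t$. Since $\delta$ is arbitrary, that lemma and Proposition~\ref{prop:limit} imply
\[
\|f\|_{L^2([t,t+1];\cX_m)}\longrightarrow0\qquad\text{as }t\to\infty .
\]
Hence there is a time $t_0$ at which $f(t_0)$ satisfies the assumptions of Theorem~\ref{thm:closed}, with $m$ in place of $k$. By uniqueness, the solution given by that theorem coincides with $F(t_0+\cdot)$, and the rate follows. \qed

\end{document}
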